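\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\zD}{\mathring D}
\newcommand{\hn}{\hat\nabla}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Maskit doubling and holographic relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
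\maketitle

\begin{abstract}
We compute the mass of the manifold obtained by doubling an asymptotically locally hyperbolic (ALH) manifold across a minimal hypersurface which spans a round sphere at infinity. This mass turns out to be the derivative of the holographic relative entropy. We deduce that the relative entropy of a ball is nonnegative, and grows with the ball, whenever $R\ge -n(n-1)$, in all dimensions $n\ge3$ and without a spin assumption. This proves the time-symmetric case of the positive energy theorems predicted by Lashkari, Lin, Ooguri, Stoica and Van Raamsdonk. For spin spacetimes satisfying the dominant energy condition we obtain monotonicity along regular families of extremal surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{LLOSV} Lashkari, Lin, Ooguri, Stoica and Van Raamsdonk, building on \cite{BCHM}, attached an energy to every round ball $B$ in the conformal boundary of an asymptotically anti-de Sitter spacetime. Up to a factor $4G$ it reads
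\begin{equation}\label{S}
 \cS(B)=\frac12\int_B\psi_B\,\mu\,dy-\cA(B)\,.
\end{equation}
Here $\mu$ is the mass aspect function, $\psi_B^{-2}|dy|^2$ is the hyperbolic metric of $B$, and $\cA(B)$ is the area of the Ryu--Takayanagi surface of $B$ \cite{RT,HRT} less its value in anti-de Sitter spacetime. When the spacetime is dual to a state of a conformal field theory, $\cS$ is a relative entropy. This led to the prediction that $\cS(B)$ is nonnegative and grows with $B$. The problem is to derive these statements within general relativity, from an energy condition on initial data, as one does for the total mass. We solve it here for time-symmetric data.

Our method comes from the work of Chru\'sciel, Delay and Wutte \cite{CDW} on Maskit gluings. There two ALH manifolds are cut along hyperbolic hyperplanes which reach conformal infinity, and are joined along the cuts. The mass of the result is the integral of the old mass aspects, weighted by the conformal factor which uniformises the new boundary. The hyperplanes are created beforehand by the deformation of \cite{CDexotic}. We keep the metric unchanged, cut instead along the Ryu--Takayanagi surface, and glue the piece lying over $B$ to its mirror image.

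The hypersurfaces along which we cut are described in Section~\ref{s2}. In Section~\ref{s3} we obtain formula \eqref{mass} for the mass of the double. It consists of the weighted integral of \cite{CDW} and of a new term carried by the seam. We also show there that this mass is nonnegative.

In Section~\ref{s4} we recognise the two terms as the derivatives, with respect to $B$, of the two terms in \eqref{S}. This gives our principal result, Theorem~\ref{main}: \emph{on an orientable conformally compact ALH manifold of dimension $n\ge3$ with $R\ge-n(n-1)$ one has $0\le\cS(B)\le\cS(B')$ whenever $B\subset B'$}. For $n\le7$ and strictly nested balls, $\cS(B)=\cS(B')$ forces the region over $B$ to be a hyperbolic half-space. The topology and the number of ends are arbitrary, and the total mass may be negative.

Time symmetry is dropped in Section~\ref{s5}. Under the dominant energy condition and a spin assumption we prove the infinitesimal form of monotonicity at any extremal surface. To integrate it we must assume that the extremal surfaces come in piecewise differentiable families. What remains open is stated in Section~\ref{s6}.

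Several earlier results should be compared with ours. At second order around anti-de Sitter spacetime, $\cS$ is a canonical energy \cite{LVR}. For $n=3$ Fischetti and Wiseman \cite{FW} bound the renormalised area, for general domains, by a weighted integral of $\mu$. They assume the existence of a boundary-anchored inverse mean curvature flow, and their weight depends on that flow. Akers, Koeller, Leichenauer and Levine \cite{AKLL} derive an infinitesimal monotonicity inequality from the inclusion of the causal wedge in the entanglement wedge, for which see \cite{WallMaximin}. That argument needs only the null energy condition, but it presupposes a causally well behaved spacetime up to the tips of the causal diamond, so it does not apply to initial data whose evolution is unknown. We know of no earlier non-perturbative proof, without symmetry, of either inequality from a scalar curvature bound, even for $n=3$.

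We also rely on ideas from elsewhere. Positivity of mass in the presence of a noncompact boundary is due to Almaraz and de Lima \cite{AdL} in the hyperbolic spin case, and was extended to initial data in \cite{AdLM}; doubling was used for the Euclidean version in \cite{ABdL}. The first variation of renormalised area is known from \cite{AM,KL}. In the physics literature, reflection across an extremal surface appears in \cite{EW}, and derivatives of relative entropy are related to energies of completions of a state in \cite{WallAnt,BCS}.

\section{Anchored hypersurfaces in ALH manifolds}\label{s2}

We first fix terminology. Let $(M,g)$ be a smooth connected orientable manifold without boundary, of dimension $n\ge3$. We call it \emph{conformally compact ALH} if $M$ is the interior of a compact manifold $\bar M$ with boundary defining function $x$, and $\bar g=x^2g$ extends to a $C^2$ metric with $|dx|_{\bar g}=1$ on $\partial\bar M$. The boundary may be disconnected, as it is for two-sided black holes.

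Finer asymptotics are needed only near the balls under consideration. We assume that an open subset of $\bar M$ has coordinates $(y,z)\in\cU\times[0,z_0)$, with $\cU\subset\R^{n-1}$ open, in which
\begin{equation}\label{asy}
 g=b+e\,,\qquad b=\frac{|dy|^2+dz^2}{z^2}\,,\qquad e=z^{n-2}\,\Gamma_{ij}\,dy^idy^j\,,\qquad y^n:=z\,.
\end{equation}
The $\Gamma_{ij}$ are required to be continuous up to $z=0$, and to stay bounded under any number of the derivatives $\partial_{y^A}$, $A<n$, and $z\partial_z$. By interpolation, $z\partial_z\Gamma_{ij}\to0$ as $z\to0$. After shrinking the chart we take $x=z$ on it. The mass aspect function is
\[
 \mu=\Big((n-1)\Gamma_{nn}+n\sum_{A<n}\Gamma_{AA}\Big)\Big|_{z=0}\,.
\]
The symbol $O(z^a)$ refers to $b$-norms, and $O_\infty(z^a)$ means that all covariant derivatives obey such a bound too. Thus $e=O_\infty(z^n)$. We write $\zD$ for the connection of $b$. A \emph{static potential} is a solution of $\zD^2V=Vb$, and we set $\psi_V=\lim_{z\to0}zV$.

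Let $B\subset\cU$ be the closed ball with centre $y_0$ and radius $\ell$. It determines a static potential, a half-space and a hyperplane of $\HH^n$:
\[
 V_B=\frac{\ell^2-|y-y_0|^2-z^2}{2\ell z}\,,\qquad \HH_B=\{V_B>0\}\,,\qquad \hh_B=\{V_B=0\}\,.
\]
The weight in \eqref{S} is $\psi_B:=\psi_{V_B}$. Writing $V_B=-\sinh\rho$ we have $b=d\rho^2+\cosh^2\!\rho\;b|_{\hh_B}$. The area of $\hh_B\cap\{z=\epsilon\}$ is $O(\epsilon^{2-n})$, so $z^{n-1}$ is integrable on $\hh_B$.

A set $W\subset M$ of locally finite perimeter is \emph{anchored at $B$} if, outside a compact subset of $M$, it lies in the chart and equals $\{\rho<u\}$, where
\[
 u=O_\infty(z^{n-1})
\]
is a smooth function on $\hh_B$. We put $\Sigma=\partial W$. Its mean curvature $H$ is the divergence of the outward normal $\nu$. For a large compact set $C\subset\hh_B$ let $\Sigma_C$ be $\Sigma$ with the graph over $\hh_B\setminus C$ removed, and define
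\begin{equation}\label{area}
 \cA(W)=\lim_{C\uparrow\hh_B}\big(|\Sigma_C|_g-|C|_b\big)\,.
\end{equation}
The area density of the graph is $1+O(z^n)$, so the limit exists and does not depend on the exhaustion. Cutting off both hypersurfaces at $z=\epsilon$, as is customary, gives the same limit.

For $h\in C_c^\infty(M)$ with $0\le h\le x^n$ let
\begin{equation}\label{inf}
 \cA_h(B)=\inf\Big\{\cA(W)-\int_Wh\ :\ W\text{ anchored at }B\Big\}\,,\qquad \cA(B):=\cA_0(B)\,.
\end{equation}
This completes the definition of \eqref{S}. For $h=0$ a minimiser $W$ is called an \emph{entanglement wedge} of $B$, and its boundary, which may have compact components, is the Ryu--Takayanagi surface. The function $h$ serves only to handle singularities when $n\ge8$. The following two facts are proved in the appendices.

\begin{proposition}\label{exist}
Let $B$ range over a compact family of balls in $\cU$. There are constants $x_1,c>0$, independent of $B$ and $h$, such that \eqref{inf} is attained by an open set $W$ whose boundary is, in $\{x\le x_1\}$, a smooth graph over $\hh_B$ with $|u|+|du|\le cz^{n-1}$. The boundary of any minimiser has $H=h$ at its regular points, and is smooth if $n\le7$.
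\end{proposition}

\begin{lemma}\label{smooth}
If moreover $h>0$ on $\{x\ge x_1/4\}$, there is an open set which coincides with $W$ near infinity and has smooth boundary with $H\ge0$.
\end{lemma}

\section{The mass of a Maskit double}\label{s3}

\subsection{The mass integral}

Fix $o\in\HH^n$. Let $r$ be the distance from $o$, with level sets $S_r$, and let $N=\cosh r$. For a metric $b+e'$ defined outside a compact subset of $\HH^n$ one sets \cite{CH}
\[
 m(N)=\lim_{r\to\infty}\int_{S_r}\UU(e')(\partial_r)\,,\qquad
 \UU(e')=N(\dv e'-d\tr e')-e'(\zD N,\cdot)+\tr e'\,dN\,,
\]
where all operations are those of $b$. Linearising the scalar curvature gives
\begin{equation}\label{divU}
 \dv\UU(e')=N\big(R(b+e')+n(n-1)\big)+N\,O\big(|e'|^2+|\zD e'|^2+|e'||\zD^2e'|\big)\,.
\end{equation}
We use the hyperbolic positive energy theorem in the following form.

\begin{theorem}\label{PET}
Let $(M',g')$ be smooth, complete, connected and orientable, without boundary, with $R(g')\ge-n(n-1)$. Suppose that the complement of a compact set is identified with the exterior of a ball in $\HH^n$, where $g'$ is smoothly conformally compact, $g'-b=O_\infty(N^{-n})$, and $N(R(g')+n(n-1))$ is integrable. Then $m(N)\ge0$.
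\end{theorem}

For spin manifolds, and so for $n=3$, this is proved in \cite{Wang,CH}. For the general case see \cite{CD} and, for all dimensions, \cite{HKLZ} and \cite[Theorem~7.1]{Tsang}. If $M$ is spin, only the spin case is used below.

\subsection{Doubling across an anchored hypersurface}

In the rest of this section $W$ is connected and anchored at $B$, and its boundary $\Sigma$ is smooth, with $H=0$ near infinity. We write $\hh=\hh_B$ and take $o\in\hh$. The positive multiples of the functions $N$ so obtained form an open cone in the $n$-dimensional space of static potentials which are even in $\rho$. Each even potential has the form $\cosh\rho\;N|_\hh$, with $\Delta_\hh N=(n-1)N$.

Linearising the equation $H=0$ gives $\Delta_\hh u-(n-1)u=O(z^n)$. By Green's formula the limit
\begin{equation}\label{F}
 F(N)=\lim_{C\uparrow\hh}\int_{\partial C}\big(N\partial_\eta u-u\,\partial_\eta N\big)\,,
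\end{equation}
where $\eta$ is the outward normal of $C$ in $\hh$, exists and does not depend on the exhaustion. It is linear in $N$.

Let $(\hat M,\hat g)$ be the double of $\overline W$ across $\Sigma$, with the smooth structure given by Gauss coordinates. The metric $\hat g$ is Lipschitz, and smooth on each closed half. Its conformal boundary is the sphere $B\cup B$, on each half of which $\psi_N^{-2}|dy|^2$ is the round metric.

To obtain a chart at infinity, for $\omega\in\hh$ near infinity and $-\frac12\le\rho\le0$ put
\[
 \Psi(\rho,\omega)=\exp^g_{(u(\omega),\omega)}(\rho\,\nu)\,,
\]
and interpolate so that $\Psi$ is the identity for $\rho\le-1$. Then $\Psi=\exp^b\zeta$ for a vector field $\zeta=O_\infty(z^{n-1})$ with $\zeta=u\,\partial_\rho$ on $\hh$. It maps a neighbourhood of infinity in $\{\rho\le0\}$ diffeomorphically onto one in $\overline W$, and
\begin{equation}\label{ehat}
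 \hat e:=\Psi^*g-b=e+\mathcal L_\zeta b+O_\infty(z^{2n-2})\,,\qquad \hat e(\partial_\rho,\cdot)=0\ \text{ near }\hh\,.
\end{equation}
We extend $\hat e$ and $z$ to $\rho>0$ by reflection. Then $z$ is comparable to $1/N$.

\begin{proposition}\label{formula}
The mass of the double is
\begin{equation}\label{mass}
 m(N)=2\int_B\psi_N\,\mu\,dy-4F(N)\,.
\end{equation}
\end{proposition}

\begin{proof}
The two hemispheres of $S_r$ contribute equally, so we integrate over $S_r\cap\{\rho\le0\}$, whose area is $O(z^{1-n})$. The remainder in \eqref{ehat} contributes $O(z^{n-2})$. Since $\partial_r=-z\partial_z+O(z)$, \eqref{asy} gives $\UU(e)(\partial_r)=Nz^n(\mu+o(1))$. Hence $e$ contributes $\int_B\psi_N\mu\,dy$.

Commuting derivatives and using $\zD^2N=Nb$ one obtains the identity (compare \cite{CH})
\[
 \UU(\mathcal L_\zeta b)_i=\zD^j\mathbb V_{ij}\,,\qquad
 \mathbb V_{ij}=N(\zD_j\zeta_i-\zD_i\zeta_j)+2(\zeta_j\zD_iN-\zeta_i\zD_jN)\,.
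\]
By Stokes' theorem $\mathcal L_\zeta b$ contributes the integral of $\mathbb V(\eta,\partial_\rho)$ over the equator $S_r\cap\hh$. There $b(\zD_\eta\zeta,\partial_\rho)=\partial_\eta u$, and $\hat e(\partial_\rho,\eta)=0$ gives $b(\zD_{\partial_\rho}\zeta,\eta)=-\partial_\eta u+O(z^n)$. Therefore
\[
 \mathbb V(\eta,\partial_\rho)=-2\big(N\partial_\eta u-u\,\partial_\eta N\big)+O(z^{n-1})\,.
\]
The equator has area $O(z^{2-n})$, so the integral tends to $-2F(N)$.
\end{proof}

When $\Sigma$ is exactly a hyperbolic hyperplane we have $F=0$, and only the weighted integral familiar from \cite{CDW} remains.

\subsection{The sign of the mass}

\begin{proposition}\label{sign}
If $R\ge-n(n-1)$ on $W$ and $H\ge0$ on $\Sigma$, then $m(N)\ge0$. If $m(N)=0$ for some $o\in\hh$, then $W$ is isometric to a half-space of $\HH^n$.
\end{proposition}

\begin{proof}
Since the corner of $\hat g$ reaches infinity, we first approximate $\hat g$, combining ideas from \cite{DS,Miao}.

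\emph{1. An eigenfunction.} Extend $N$ to a smooth positive even function on $\hat M$. Then $(\Delta_{\hat g}-n)N=O(z^{n-2})$. Positive constants are strict supersolutions of $\Delta_{\hat g}-n$, and $(\Delta_{\hat g}-n)N^{2-n}\le-N^{2-n}$ near infinity. These barriers give a unique solution of
\[
 \Delta_{\hat g}\tilde N=n\tilde N\,,\qquad \tilde N-N=O(z^{n-2})\,.
\]
It is positive and even. Thus it solves a Neumann problem on each half, where it is smooth with $\tilde N-N=O_\infty(z^{n-2})$.

\emph{2. Cutting off.} Let $\chi$ be a cut-off function equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. For large $j$ put $\chi_j=\chi(r-j)$ and $A_j=\{j\le r\le j+1\}$, and define $g_j$ by replacing $\hat e$ with $\chi_j\hat e$. Near $\hh$ this metric still has the form $d\rho^2+\gamma_\rho$. As $\partial_\rho\chi_j=0$ on $\hh$, the mean curvature $H_j$ of $\hh\cap A_j$, computed from the side $\rho\le0$, is $O_\infty(z^{2n-2})$. We make it vanish by multiplying $\gamma_\rho$ by $1+\frac2{n-1}|\rho|H_j$, cut off in $\rho$. This changes $g_j$ only in $A_j$, and only by $O_\infty(z^{2n-2})$.

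For both $e'=\hat e$ and $e'=g_j-b$, the vanishing of the mean curvature near infinity gives
\[
 \UU(e')(\partial_\rho)=-N\partial_\rho\tr e'=O(z^{2n-3})\quad\text{on }\hh\,.
\]
The error in \eqref{divU} is also $O(z^{2n-3})$. Both are integrable, as $n\ge3$. Let $P=R(\hat g)+n(n-1)\ge0$. Integrating \eqref{divU} for $\hat e$ over each half, and using Proposition~\ref{formula}, we see that $NP$ is integrable. Set
\[
 f_j=R(g_j)+n(n-1)-\chi_jP\,,
\]
which is supported in $A_j$ and is $O(z^{n-1})$. Integrating \eqref{divU} for $g_j-b$ over $A_j$ gives $\int Nf_j\to-m(N)$.

\emph{3. Removing the corner.} In Gauss coordinates about $\Sigma$, the metric $g_j$ is the sum of $-2|\rho|\,\mathrm{II}$ and a $C^2$ tensor. Here the second fundamental form $\mathrm{II}$ now has compact support, and its trace is $H\ge0$. Replace $|\rho|$ by $\delta\sigma(\rho/\delta)$, where $\sigma$ is smooth and convex with $\sigma(t)=|t|$ for $|t|\ge1$. The metric becomes $C^2$, and its first derivatives stay bounded as $\delta\to0$. The scalar curvature changes, on a compact strip of width $2\delta$, by $2\delta^{-1}\sigma''(\rho/\delta)H+O(1)$. The first term is nonnegative, and we absorb the second in $f_j$.

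Choose $\delta=\delta(j)$ small enough, then smooth $g_j$ slightly in $C^2$ near $\Sigma$, and $f_j$ slightly from below. We obtain smooth metrics $g_j$, equal to $b$ outside compact sets and converging uniformly to $\hat g$, and functions $f_j\in C_c^\infty$, with
\begin{equation}\label{approx}
 R(g_j)+n(n-1)\ge f_j\,,\quad \int\tilde Nf_j\to-m(N)\,,\quad
 \int\Big(N\big(f_j^2+|f_j|^n\big)+N^{-1}q_j^2\Big)\to0\,.
\end{equation}
Here $q_j=(\Delta_{g_j}-n)\tilde N$. This function is bounded on the strip, is $O(z^{n-2})$ on $\{r\ge j\}$, and vanishes elsewhere.

\emph{4. Conformal correction.} Let $a=4(n-1)/(n-2)$ and consider
\[
 a(\Delta_{g_j}-n)v_j=f_j(1+v_j)\,.
\]
By the energy and De Giorgi--Moser estimates, $(\Delta_{g_j}-n)^{-1}$ maps $L^2\cap L^n$ to $H^1\cap L^\infty$, uniformly in $j$. A Neumann series thus gives a smooth solution with $\sup|v_j|\to0$. The right-hand side has compact support, so the Green function of $\HH^n$ shows that $N^nv_j$ is smooth up to the conformal boundary. Let $w$ be the exponential of the $g_j$-distance from a fixed point. It is uniformly comparable to $N$, and $|dw|\le w$. Testing the equation with $wv_j$ yields
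\begin{equation}\label{weighted}
 \int Nv_j^2\le C\int Nf_j^2\,.
\end{equation}

The metric $g_j'=(1+v_j)^{4/(n-2)}g_j$ satisfies
\[
 (1+v_j)^{\frac{n+2}{n-2}}R(g_j')\ge-n(n-1)\Big(1+\frac{n+2}{n-2}\,v_j\Big)\,,
\]
so $R(g'_j)\ge-n(n-1)$ by Bernoulli's inequality. Near infinity $R(g_j')+n(n-1)=O(z^{2n})$. Theorem~\ref{PET} applies to $g_j'$, and with Green's formula it gives
\begin{equation}\label{mj}
 0\le a\lim_{r\to\infty}\int_{S_r}(v_j\partial_rN-N\partial_rv_j)
 =a\int v_jq_j-\int\tilde Nf_j(1+v_j)\,.
\end{equation}
By \eqref{approx}, \eqref{weighted} and the Cauchy--Schwarz inequality, the right-hand side tends to $m(N)$. Hence $m(N)\ge0$.

\emph{5. Equality.} We produce static potentials, in the spirit of \cite{HJM}. By \eqref{mass}, $m$ is linear on even potentials. It is nonnegative on an open cone, so if it vanishes for one $o\in\hh$ it vanishes for all.

Let $k$ be a symmetric tensor with compact support in $W$, and repeat step 4 with $g_j+tk$, for small $|t|$. On the support of $k$ this adds $t\,DR(k)+O(t^2)$ to $f_j$ and $O(t)$ to $q_j$. Letting $j\to\infty$ in \eqref{mj} we get $0\le-t\int\tilde N\,DR(k)+O(t^2)$. Therefore $DR^*\tilde N=0$, which means that $w=\tilde N$ solves
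\begin{equation}\label{static}
 \nabla^2w=w\,\Theta\,,\qquad \Theta:=\Ric+ng\,.
\end{equation}
Taking the trace gives $\tr\Theta=n$. As $o$ varies, the functions $\tilde N$ span an $n$-dimensional space of solutions of \eqref{static} with $\partial_\nu w=0$ on $\Sigma$.

A solution is determined by its $1$-jet at any point $p\in\overline W$. Hence the gradients at $p$ of those solutions which vanish at $p$ fill a hyperplane $\Pi$. Differentiating \eqref{static} gives
\[
 R(X,Y)Z=g(Z,X)\,\Theta Y-g(Z,Y)\,\Theta X\,,\qquad Z\in\Pi\,.
\]
Since $g(R(X,Y)Z,Z)=0$, every nonzero $Z\in\Pi$ is an eigenvector of $\Theta$. For a unit vector $E\perp\Pi$ the same formula gives $\Ric(E,E)=-(n-1)\Theta(E,E)$, whence $\Theta(E,E)=1$. Together with $\tr\Theta=n$ this shows that $\Theta=g$, and then that the sectional curvature is $-1$.

At $p\in\Sigma$ we have $\Pi=T_p\Sigma$. Differentiating $\partial_\nu w=0$ along $\Sigma$ gives $\mathrm{II}(\nabla w,\cdot)=0$, so $\Sigma$ is totally geodesic. Thus $\hat M$ is a smooth complete hyperbolic manifold. It carries the proper strictly convex function $\tilde N$, so it is $\HH^n$, and $W$ is one side of the mirror of a reflection.
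\end{proof}

\section{Positivity and monotonicity of the relative entropy}\label{s4}

We can now prove:

\begin{theorem}\label{main}
Let $(M,g)$ be a conformally compact ALH manifold of dimension $n\ge3$, with $R\ge-n(n-1)$, which has the form \eqref{asy} over $\cU$. Then for all balls $B\subset B'\subset\cU$,
\[
 0\le\cS(B)\le\cS(B')\,.
\]
Suppose that $n\le7$, that $B$ lies in the interior of $B'$, and that $\cS(B)=\cS(B')$, as is the case when $\cS(B')=0$. Then every entanglement wedge of $B$ is isometric to a half-space of $\HH^n$.
\end{theorem}

For balls this gives, with no hypothesis on a flow and in all dimensions, the time-symmetric form of a conclusion drawn in \cite{FW}:

\begin{corollary}\label{cor}
If $\mu\le0$ on $B'$, then $\cA(B')\le\cA(B)\le0$ for every ball $B\subset B'$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $0\le\psi_B\le\psi_{B'}$ on $B$. Hence $\int_{B'}\psi_{B'}\mu\le\int_B\psi_B\mu\le0$, and Theorem~\ref{main} applies.
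\end{proof}

\begin{remark}
Both inequalities of the theorem are saturated by $\HH^n$. The curvature hypothesis holds on every maximal slice with nonnegative energy density, and $\cA$ then refers to hypersurfaces which minimise area within the slice.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $B$ lies in the interior of $B'$. Then $\hh_B$ and $\hh_{B'}$ have a common perpendicular $o_s$, $0\le s\le L$, parameterised by arc length. Let $X$ be the Killing field of $b$ generating translations along it. These carry $B=B_0$ to $B'=B_L$ through increasing balls $B_s$. Put $V_s=V_{B_s}$ and $N_s=\cosh d_b(o_s,\cdot)$. In the hyperboloid model one reads off
\begin{equation}\label{X}
 \partial_sV_s=N_s\,,\qquad X=V_s\zD N_s-N_s\zD V_s\,.
\end{equation}
As $\psi_{B_s}$ vanishes on $\partial B_s$, it follows that
\begin{equation}\label{dK}
 \frac d{ds}\int_{B_s}\psi_{B_s}\,\mu\,dy=\int_{B_s}\psi_{N_s}\,\mu\,dy\,.
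\end{equation}
The corresponding statement for the area is:

\begin{lemma}\label{dA}
The function $s\mapsto\cA_h(B_s)$ is Lipschitz. Let $s<L$, and let $W$ be the minimiser for $B_s$ given by Proposition~\ref{exist}, or any minimiser if $n\le7$. Then, with $F$ computed from $W$,
\[
 \cA_h(B_{s+t})\le\cA_h(B_s)+tF(N_s)+o(t)\qquad\text{as }t\downarrow0\,.
\]
\end{lemma}

\begin{proof}
The field $X$ is smooth up to $z=0$ and tangent to this boundary. Multiply it by a cut-off function on $\bar M$ which equals $1$ near $B'$, is supported in the chart, and vanishes on $\{x\ge x_1\}\cup\operatorname{supp}h$. Let $\Phi_t$ be the resulting flow. It preserves $\int_Wh$, and it is a $b$-isometry near $B_s$ as long as $s+t\in[0,L]$. So $\Phi_t(W)$ is anchored at $B_{s+t}$, and by \eqref{area}
\[
 \cA_h(B_{s+t})-\cA_h(B_s)\le\cA(\Phi_tW)-\cA(W)=\int_\Sigma(J_t-1)\,,
\]
where $J_t$ is the Jacobian of $\Phi_t|_\Sigma$. Near $B'$ we have $\mathcal L_Xg=\mathcal L_Xe=O(z^n)$. Hence $|\partial_tJ_t|\le Cz^n$ on $\Sigma\cap\{x<x_1\}$, while $J_t=1$ elsewhere. For the minimisers of Proposition~\ref{exist} the integral of this bound is bounded uniformly in $s$. This proves the Lipschitz property.

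By dominated convergence, $\int_\Sigma(J_t-1)$ is differentiable at $t=0$. Since $H=0$ on the support of the cut-off, the derivative is
\[
 \lim_{C\uparrow\hh}\int_{\partial\Sigma_C}g(X,\eta_\Sigma)\,,
\]
with $\eta_\Sigma$ the outward conormal. Take for $C$ geodesic balls about $o_s$. On the graph we have $V_s=-\sinh u$ and $N_s=\cosh u\;N_s|_\hh$. Up to relative errors $O(z^n)$, the vector $\eta_\Sigma$ is the lift of $\eta$ and the measure is that of $\partial C$. As $X=O(z^{-1})$, \eqref{X} gives
\[
 g(X,\eta_\Sigma)=N_s\partial_\eta u-u\,\partial_\eta N_s+O(z^{n-1})\,.
\]
The limit is therefore $F(N_s)$.
\end{proof}

We continue with the proof of the theorem. Let $\cS_h$ be \eqref{S} with $\cA_h$ in place of $\cA$. By \eqref{dK} and Lemma~\ref{dA},
\begin{equation}\label{key}
 \liminf_{t\downarrow0}\frac{\cS_h(B_{s+t})-\cS_h(B_s)}t\ \ge\ \frac12\int_{B_s}\psi_{N_s}\,\mu\,dy-F(N_s)\,.
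\end{equation}
Choose $h$ positive on $\{x\ge x_1/4\}$. Replace $W$ by the unbounded component of the set provided by Lemma~\ref{smooth}. This does not change $F$. By Proposition~\ref{formula} the right-hand side of \eqref{key} is one quarter of the mass of the double, and by Proposition~\ref{sign} it is nonnegative. The Lipschitz function $\cS_h(B_s)$ is thus nondecreasing. Since $|\cS_h-\cS|\le\int_Mh$, replacing $h$ by $\delta h$ and letting $\delta\to0$ gives $\cS(B)\le\cS(B')$.

If $B$ touches $\partial B'$, apply this to slightly larger balls concentric with $B'$, and use the continuity given by Lemma~\ref{dA}.

For positivity, let $B_\epsilon\subset B$ be concentric, of small radius $\epsilon$. The half-space $\HH_{B_\epsilon}$ lies in the chart and is a competitor in \eqref{inf}. Hence $\cA(B_\epsilon)\le C\int_{\hh_{B_\epsilon}}z^n=O(\epsilon^n)$. The first term of \eqref{S} is $O(\epsilon^n)$ as well. Thus $\cS(B)\ge\cS(B_\epsilon)\ge-C\epsilon^n$, and $\cS(B)\ge0$.

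Finally let $n\le7$ and $\cS(B)=\cS(B')$, so that $\cS(B_s)$ is constant. An entanglement wedge of $B$ has smooth minimal boundary. It is connected, since a bounded component could be discarded. By \eqref{key} with $h=0$ and $s=0$, its double has $m(N_0)\le0$. The equality case of Proposition~\ref{sign} completes the proof.
\end{proof}

\section{Extremal surfaces}\label{s5}

Consider now a time-oriented $(n+1)$-dimensional spacetime with metric $\bg$. We assume that $\mathbf G+\Lambda\bg$ satisfies the dominant energy condition, where $\mathbf G$ is the Einstein tensor and $\Lambda=-n(n-1)/2$. Over an open subset $\cU$ of $n$-dimensional Minkowski spacetime let
\[
 \bg=z^{-2}\big(dz^2-dt^2+|dy|^2+z^n\Gamma_{ab}\,dy^ady^b\big)\,,\qquad y^0=t\,,\quad 0\le a,b<n\,,
\]
with $\Gamma$ as regular as in \eqref{asy}. The boundary stress tensor $T=\frac n2\Gamma|_{z=0}$ is assumed to be trace-free and divergence-free.

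Let $B\subset\cU$ be a round ball in a spacelike hyperplane with future unit normal $\mathsf t$. Let $\xi_B$ be the conformal Killing field equal to $\psi_B\mathsf t$ on $B$. The first term of \eqref{S} becomes $K(B)=\int_BT(\xi_B,\mathsf t)$. An \emph{extremal wedge} over $B$ is a smooth spacelike spin hypersurface $W$ with the following two properties.
\begin{enumerate}
\item Its boundary $\Sigma$ has vanishing mean curvature vector in spacetime.
\item Outside a compact set, $W$ is the image of the closed model half-space under a displacement of size $O_\infty(z^{n-1})$, supported within unit distance of $\hh_B$ and normal along $\hh_B$.
\end{enumerate}
Sizes refer to components in the frame $z\partial_a,z\partial_z$. We define $\cA(\Sigma)$ by \eqref{area}.

Choose a point of $\partial B$ and send it to infinity by an isometry of anti-de Sitter spacetime, so that $B$ becomes $\{t=0,\,y^1\le0\}$. Let $Y$ be the Killing field which equals $\partial_t+\partial_1$ in these auxiliary coordinates. Its flow fixes the past tip of the causal diamond of $B$ and moves the future tip along a null line. We call the resulting family of balls $B_s$, or its time-reversed analogue, a \emph{null enlargement}. Any two nested diamonds are joined by at most four of these. In the auxiliary coordinates $\xi_{B_s}=(s-y^1)\partial_t+(s-t)\partial_1$. The current $T(\xi_{B_s},\cdot)$ is conserved and vanishes on $\partial B_s$, so
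\begin{equation}\label{dKcov}
 \frac d{ds}K(B_s)=\int_{B_s}T(Y,\mathsf t)\,.
\end{equation}

We call a family $\Sigma_s$ over $B_s$ \emph{differentiable} if it is $C^1$ in $s$ and its velocity near infinity is $Y+O(z^{n-1})$, all asymptotic bounds being locally uniform in $s$.

\begin{theorem}\label{cov}
Every extremal wedge satisfies
\begin{equation}\label{covineq}
 \int_BT(Y,\mathsf t)\ \ge\ \lim_{\epsilon\to0}\int_{\Sigma\cap\{z=\epsilon\}}\bg(Y,\eta_\Sigma)\,.
\end{equation}
Let $\Sigma_s$ bound extremal wedges over a null enlargement $B_s$. If the family is differentiable except at finitely many $s$, and $\cA(\Sigma_s)$ is continuous, then $K(B_s)-\cA(\Sigma_s)$ is nondecreasing.
\end{theorem}

\begin{proof}
Since $\dv_\Sigma Y=O(z^n)$, the limit in \eqref{covineq} exists, locally uniformly in $s$ and independently of the exhaustion. By the first variation formula it equals $\frac d{ds}\cA(\Sigma_s)$. In view of \eqref{dKcov} only \eqref{covineq} needs proof. This is the counterpart of the inequality $m(N)\ge0$. We use Witten's argument, with the boundary condition of \cite{AdLM} taking the place of the mirror image.

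\emph{1. Identities.} Let $E_0$ be the future unit normal of $W$, and $E_i$ an orthonormal tangent frame. Clifford multiplication obeys $v\cdot v=-\bg(v,v)$, with $E_0$ Hermitian and the $E_i$ skew-Hermitian. With $\nabla$ the spacetime spin connection, put
\[
 \hn_v=\nabla_v+\tfrac i2\,v\cdot\,,\qquad \hat D=\sum_jE_j\hn_j\,,\qquad L_j=\sum_{k\ne j}E_jE_k\hn_k\,.
\]
The current $Y_\varphi$ of a spinor is the future causal vector given by $\bg(Y_\varphi,v)=-\langle E_0v\varphi,\varphi\rangle$. For $U_j(\varphi)=\re\langle\varphi,L_j\varphi\rangle$ the Witten identity on $W$ reads (see \cite{CMT})
\begin{equation}\label{witten}
 \dv U(\varphi)=|\hn\varphi|^2-|\hat D\varphi|^2+\tfrac12(\mathbf G+\Lambda\bg)(E_0,Y_\varphi)\,.
\end{equation}
Relative to the intrinsic connection of $W$, the zeroth-order terms of $L_j$ are Hermitian. So $\langle\varphi,L_j\phi\rangle-\langle L_j\varphi,\phi\rangle$ is the divergence, on the index $k$, of the two-form $\langle\varphi,\frac12[E_j,E_k]\phi\rangle$.

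On $\Sigma$ let $Q=E_0\nu$, a Hermitian involution, and let $\varphi^\pm=\frac12(1\pm Q)\varphi$. It commutes with vectors tangent to $\Sigma$ and anticommutes with $\nu$. Summing over a frame of $\Sigma$, extremality gives $\sum_AE_A\nabla_AQ=0$. Hence $L_\nu$ anticommutes with $Q$, and $U_\nu(\varphi)=0$ whenever $\varphi^+=0$ on $\Sigma$.

\emph{2. The spinor.} Write $\mathsf n=-z\partial_z$. In the auxiliary coordinates choose a constant unit spinor $\chi$ with $\mathsf n\chi=i\chi$ and $E_0E_1\chi=-\chi$. This is possible, since $E_0E_1$ and $E_1E_2$ commute with $\mathsf n$ and anticommute with each other. Then $z^{-1/2}\chi$ is a Killing spinor of the background, with current $Y$, and $Q=-1$ on it along $\hh_B$.

Return to the original coordinates. Transfer this spinor to $\bg$ by symmetric orthonormalisation of the frame, cut it off away from infinity, and call it $\varphi_0$. Its components and their $y^a$-derivatives are $O(z^{-1/2})$, and
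\[
 Y_{\varphi_0}=Y+O(z^{n-1})\,,\qquad \hn\varphi_0=O(z^{n-1/2})\,,\qquad \varphi_0^+=O_\infty(z^{n-3/2})\ \text{ on }\Sigma\,.
\]
Thus $\hn\varphi_0\in L^2(W)$, and $\varphi_0^+$ has an extension in $H^1(W)$. The shape operator of the level sets of $z$ is $\mathrm{id}-z^nT+o(z^n)$. For the frame vectors $E_a$ tangent to these level sets this gives
\[
 \hn_a\varphi_0=-\tfrac12z^n\,T_a{}^b\,\mathsf nE_b\varphi_0+o(z^{n-1/2})\,.
\]
Inserting this in $U$ and using $\tr T=0$, we find that the outward flux of $U(\varphi_0)$ through $W\cap\{z=\epsilon\}$ tends to $\frac12\int_BT(Y,\mathsf t)$.

The condition $\varphi^+=0$ is local, elliptic and self-adjoint for $\sum_jE_j\nabla_j$. As $W$ is complete with bounded geometry, this operator is self-adjoint on the $H^1$ spinors satisfying the condition. So $\hat D=\sum_jE_j\nabla_j-in/2$ is invertible there. Hence there is $\phi\in H^1$ such that $\varphi=\varphi_0+\phi$ satisfies $\hat D\varphi=0$ on $W$ and $\varphi^+=0$ on $\Sigma$.

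\emph{3. The corner term.} By \eqref{witten}, the flux of $U(\varphi)$ through $W\cap\{z=\epsilon\}$ is nonnegative. Expand it in $\phi$, and move the derivative off $\phi$ in the linear term by Stokes' theorem. The flux becomes that of $U(\varphi_0)$, plus
\[
 \re\int_{\Sigma\cap\{z=\epsilon\}}\langle\varphi_0,\eta_\Sigma\,\nu\,\phi\rangle\,,
\]
plus terms bounded by the integral of $C|\phi|(|\hn\phi|+|\hn\varphi_0|)$.

The element $\eta_\Sigma\nu$ anticommutes with $Q$. We also have $\phi^+=-\varphi_0^+$ and $\nu\varphi_0^+=E_0\varphi_0^+$. Therefore
\[
 \re\langle\varphi_0,\eta_\Sigma\nu\phi\rangle
 =\re\langle\varphi_0^-,E_0\eta_\Sigma\varphi_0^+\rangle+O(|\varphi_0^+||\phi|)
 =-\tfrac12\,\bg(Y_{\varphi_0},\eta_\Sigma)+O(|\varphi_0^+||\phi|)\,.
\]
The two kinds of error terms are integrable on $W$ and on $\Sigma$ respectively. Their integrals at level $\epsilon$ thus tend to zero along some sequence $\epsilon\to0$. Passing to the limit gives \eqref{covineq}.
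\end{proof}

In particular $\cS(B)\ge0$ whenever $B$ can be reached through such families from balls for which $K-\cA$ is arbitrarily close to zero.

\section{An inequality for general initial data?}\label{s6}

Theorem~\ref{main} needs no assumption on the existence or regularity of minimisers. Theorem~\ref{cov} does assume a family of extremal surfaces, and we have not proved that such families always exist. Positivity for the maximin surfaces of \cite{WallMaximin} would follow from a statement about a single slice:

\begin{conjecture}
Let $(M,g,k)$ be an initial data set satisfying the dominant energy condition with $\Lambda=-n(n-1)/2$. Assume that $(M,g)$ is as in Section~\ref{s2} and that $k=O_\infty(x^n)$. Then $\cS(B)\ge0$, with $\cA(B)$ defined by \eqref{inf}.
\end{conjecture}

Theorem~\ref{main} proves this when $\tr k=0$.

\appendix

\section{Existence and asymptotics of minimisers}

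We prove Proposition~\ref{exist}, using an exhaustion as in \cite{Anderson}. Compactness and interior regularity for perimeter minimisers with bounded prescribed mean curvature are standard \cite{Maggi}. Constants do not depend on $B$ or $h$.

\emph{1. Confinement.} At $q\in\partial\bar M$ take coordinates $(y,x)$, centred at $q$, in which $\bar g(q)$ is Euclidean. Consider the caps $D_a=\{|y|^2+(x+a)^2<2a^2\}$. In the hyperbolic metric their boundaries have mean curvature $(n-1)/\sqrt2$ for the normal pointing into the cap. So for $a\le a_0$ the corresponding $g$-unit normal field of this foliation has divergence at least $1$, and $h<1$ there.

Let $W_\epsilon$ minimise perimeter minus $\int h$ among the sets equal to $\HH_B$ in $\{x<\epsilon\}$. If $D_a$ misses $\HH_B$, then $W_\epsilon\cap D_a$ is relatively compact. By the divergence theorem, removing it lowers the perimeter by at least its volume, so it is a null set. In the same way $D_a\subset W_\epsilon$ if $D_a\subset\HH_B$. A point at height $x$ lies in the cap $D_{3x}$ centred below it. Thus there are $x_0,c_0$ such that, in $\{x<x_0\}$, the set $W_\epsilon$ agrees with $\HH_B$ outside $\{|V_B|\le c_0\}$. A subsequence converges, as $\epsilon\to0$, to a local minimiser $W$ with the same property.

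\emph{2. Decay.} For a tangent hyperplane $\Pi$ let $\mathcal L_\Pi=\tr_\Pi\zD^2-(n-1)$ and $\theta=\tr_\Pi(z^{-2}dz^2)\in[0,1]$. Then
\[
 \mathcal L_\Pi V_B=0\,,\qquad \mathcal L_\Pi z^s=(s+1)(s\theta-n+1)z^s\,.
\]
For $z\le\frac12$ this gives $\mathcal L_\Pi(z^{n-1}-z^n)\le-(n+1)z^n$ and $\mathcal L_\Pi z^{-1/2}\le-z^{-1/2}$. Let
\[
 f=\pm V_B-\lambda(z^{n-1}-z^n)-\delta z^{-1/2}\,,\qquad\delta>0\,.
\]
On $\{|V_B|\le c_0\}$, both $h|df|$ and the error made in passing from $b$ to $g$ are bounded by $Cz^n(1+\lambda z^{n-1}+\delta z^{-1/2})$. Choose $z_1$ small and then $\lambda$ large, independently of $\delta$. On $\Sigma=\partial W$ we then have $f<0$ at $z=z_1$, and
\[
 \tr_\Pi\nabla^2f\ge(n-1)f+h|df|\quad\text{for }z\le z_1\text{ and all }\Pi\,.
\]
The positive part $f_+$ has compact support in $\Sigma\cap\{z<z_1\}$. Inserting $f_+^2\nabla f$ in the first variation formula gives $\int_\Sigma f_+^3\le0$. Letting $\delta\to0$ we obtain $|V_B|\le\lambda z^{n-1}$ on $\Sigma\cap\{z\le z_1\}$.

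\emph{3. Regularity.} Consider $b$-balls of fixed radius centred at points of $\hh_B$ with $z\to0$. On them $g$ tends smoothly to $b$, $h$ tends to zero, and by steps 1 and 2 the set $W$ tends to a half-space. De Giorgi's theorem shows that, for $x\le x_1$, the boundary $\Sigma$ is the graph of a smooth function $u$ with small $C^{1,\alpha}$ norm. The $g$-mean curvature of $\hh_B$ is $O_\infty(z^n)$. Elliptic estimates for the equation $H=h$ then give $|u|+|du|\le cz^{n-1}$, and $u=O_\infty(z^{n-1})$ beyond the support of $h$. So $W$ is anchored at $B$.

\emph{4. Minimality.} Let $W'$ be anchored at $B$. The set which equals $W'$ in $\{x>\epsilon\}$ and $W$ elsewhere is a compact perturbation of $W$. It has additional boundary in $\{x=\epsilon\}$, of area $O(\epsilon^{n-1}\epsilon^{2-n})$. Letting $\epsilon\to0$ shows that $W$ attains \eqref{inf}. \qed

\section{Smoothing a singular minimiser}

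We prove Lemma~\ref{smooth} by Gromov's method of inner parallel sets \cite{Gromov}. Let $d$ be the signed distance from $\Sigma$, positive in $W$. Let $h\ge4h_0>0$ on $\{x\ge x_1/4\}$, and let $\chi$ be a cut-off function vanishing for $x\le x_1/3$ and equal to $1$ for $x\ge x_1/2$. For small $t>0$ the set $\{d>t\chi\}$ equals $W$ near infinity. In $\{x\le x_1\}$ its boundary is smooth with $H\ge0$, because the mean curvature changes by $O(t)$, and only where $h\ge4h_0$. It remains to smooth this boundary inside $\Omega=\{t/2<d<2t,\ x>x_1/2\}$.

Let $p\in\Omega$. A nearest point $q\in\Sigma$ is regular, since a minimising tangent cone contained in a half-space is a hyperplane. Bend $\Sigma$ slightly away from $W$ about $q$. The distance $\tilde d$ from the bent hypersurface is smooth near $p$ and touches $d$ from above there. Its Hessian at $p$ has eigenvalue $0$ along $\nabla\tilde d$. The other eigenvalues $\kappa_i$ satisfy $\kappa_i\le4/t$, by comparison with the distance from $q$, and $\sum\kappa_i\le-h_0$, by the Riccati equation.

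The Hessian of $\exp(-\lambda\tilde d)$ is a positive multiple of a form with eigenvalues $\lambda$ and $-\kappa_i$. For $\lambda\ge4n/t+h_0$, any $n-1$ of these have sum at least $h_0$. Thus $f=\exp(-\lambda d)$ is \emph{strictly $(n-1)$-convex} on $\Omega$: it is Lipschitz, and has lower support functions whose Hessians are uniformly bounded below and have uniformly positive trace on every hyperplane. By a theorem of Wu \cite{Wu}, such a function is a uniform limit of smooth strictly $(n-1)$-convex functions.

Let $\beta$ be smooth with $|\beta|\le1$, equal to $-1$ for $x\le2x_1/3$ and to $1$ for $x\ge3x_1/4$. For small $\delta$, approximate $f+\delta\beta$ in this way to within $\delta/4$. Then take a regularised maximum, of width $\delta/4$, with $f$, which is smooth for $x\le x_1$. The result $\tilde f$ is smooth and strictly $(n-1)$-convex, differs from $f$ by at most $2\delta$, and equals $f$ for $x\le2x_1/3$. Choose $t'$ near $t$ such that $\exp(-\lambda t')$ is a regular value of $\tilde f$. The corresponding level set has positive mean curvature and joins the boundary of $\{d>t'\chi\}$ smoothly. Together they bound the required set. \qed

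\end{document}
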